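\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\wot}{\textsc{wot}}

\begin{document}

\title[Algebraic Isomorphisms]{Algebraic Isomorphisms of Free Semigroupoid Algebras}
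\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the free semigroupoid algebras of all countable directed graphs up
to isomorphism of complex algebras, with no continuity assumed. Katsoulis and
Kribs showed that the graph is an invariant for such isomorphisms when it is
locally finite and has no sinks. We show that in general it is not, and we
determine exactly what is lost. Two of these algebras are isomorphic if and only
if their graphs differ only in the number of edges at finitely many exceptional
pairs of vertices, and the exceptional pairs are identified by a count of paths.
It follows that the graph is an algebraic invariant whenever its edge
multiplicities are bounded, or it has no sinks, or it has no sources, and that
it is always a Banach algebra invariant. We also characterize the graphs for
which isomorphisms are automatically continuous.
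\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

The {\it free semigroupoid algebra} $\fL_G$ of a countable directed graph $G$ is
the weakly closed algebra generated by the left regular representation of the
paths of $G$. A single vertex with one loop gives $H^\infty$, and several loops
give the noncommutative analytic Toeplitz algebras \cite{DP,Po}. The general
class was introduced by Kribs and Power \cite{KP}, and its norm closed
counterpart belongs to the tensor algebras of Muhly and Solel \cite{MS}.

These algebras retain a great deal of their graphs. Kribs and Power \cite{KP}
recovered $G$ from the unitary equivalence class of $\fL_G$, and Solel \cite{So}
treated isometric isomorphisms. Katsoulis and Kribs \cite{KK} proved that $G$ is
determined by $\fL_G$ as a dual algebra, so that a weak* bicontinuous isomorphism
suffices. They also showed that an algebraic isomorphism suffices for locally
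finite graphs with no sinks. This leaves the question of whether the underlying
complex algebra always determines the graph and, if it does not, what it does
determine.

We answer both questions. There are graphs on three vertices which are not
isomorphic and whose algebras are. The reason is that a square summable series in
long paths need not be a finite sum of products, and algebraically such a series
cannot be told apart from an edge. We show that this is the only source of
ambiguity, and we locate it in graph-theoretic terms. The main tool throughout is
the wandering subspace decomposition in Fock space.

\section{Main Results}\label{S:main}

Write $V(G)$ for the vertex set of $G$, and $a_G(x,y)\in\{0,1,\dots,\infty\}$ for
the number of edges from $x$ to $y$. Vertices are regarded as paths of length
zero. A path $w$ has source $s(w)$, range $r(w)$ and length $|w|$, and $w=uv$
means that $v$ is traversed first. A {\it cycle} is a path of positive length
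whose source and range agree. If there is a path from $x$ to $y$, we call $x$ an
{\it ancestor} of $y$, and $y$ a {\it descendant} of $x$.

Given a set $\F$ of paths, consider all factorizations $w=uv$ with $w\in\F$ and
$|u|,|v|\geq 1$. Let $\In(\F)$ be the set of initial parts $v$ which occur, and
let $\Fin(\F)$ be the set of final parts $u$.

\begin{defn}
A vertex is {\it early} if it has finitely many ancestors and none of them lies
on a cycle. It is {\it late} if the same holds for its descendants. A pair of
vertices $(x,y)$ is {\it thick} if
\[
\sup_{\F}\ \frac{|\F|}{1+|\In(\F)|+|\Fin(\F)|}=\infty ,
\]
where $\F$ runs over the finite sets of paths from $x$ to $y$. The pair is
{\it exceptional} if it is thick, $x$ is early and $y$ is late.
\end{defn}

An {\it isomorphism} will always mean a complex linear multiplicative bijection.

\begin{thm}\label{main}
The following assertions are equivalent for countable directed graphs $G$ and $H$.
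\begin{itemize}
\item[$(i)$] The algebras $\fL_G$ and $\fL_H$ are isomorphic.
\item[$(ii)$] The vertex sets can be identified so that $a_G(x,y)=a_H(x,y)$ for
all but finitely many pairs $(x,y)$, and each of the remaining pairs is
exceptional in both $G$ and $H$.
\end{itemize}
\end{thm}

In Section~\ref{S:wandering} we classify the idempotents of $\fL_G$, which
recovers the vertices. In Section~\ref{S:continuity} we show that an isomorphism
is bounded on all but finitely many corners of the algebra, and that it preserves
the number of edges in every corner where it is bounded.

The remaining corners are treated in Section~\ref{S:factor}. There we prove a
factorization theorem: the products passing through other vertices span a
subspace of finite codimension in such a corner precisely when the pair is not
thick. In Section~\ref{S:absorb} we show conversely that an exceptional pair
absorbs infinitely many new edges without any change in the algebra.

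Theorem~\ref{main} is assembled in Section~\ref{S:class}. We also show there that
isomorphisms are automatically continuous exactly when there are no exceptional
pairs. When the vertex set is finite, thickness has a simple description: some
path from $x$ to $y$ begins and ends with edges of infinite multiplicity.

\section{Wandering Subspaces and Idempotents}\label{S:wandering}

Let $\H=\H_G$ be the Hilbert space of square summable functions on the paths of
$G$, with standard basis $\{\xi_w\}$. Put $L_w\xi_u=\xi_{wu}$ and
$R_w\xi_u=\xi_{uw}$, where an undefined product gives zero. For a vertex $x$ let
$P_x=L_x$ and $Q_x=R_x$, and for $X\subseteq V(G)$ let $P_X=\sum_{x\in X}P_x$.
Then $\fL_G$ is the \wot-closed algebra generated by the $L_w$. We denote its
corners by
\[
\fL_G(x,y)=P_y\fL_GP_x .
\]
Any two functions on paths have a convolution
$(\alpha*\beta)(w)=\sum_{w=uv}\alpha(u)\beta(v)$, the sum being finite.

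We use two facts from \cite[Theorem 4.2 and Remark 4.3]{KP}. First, $\fL_G$ is the
commutant of the operators $R_w$. Equivalently, it consists of the bounded
operators of the form $Ah=\widehat A*h$, where
$\widehat A(w)=\langle A\xi_{s(w)},\xi_w\rangle$. Second, for $A=AP_x$ in $\fL_G$
the Ces\`aro means
\[
\Sigma_k(A)=\sum_{|w|<k}\Big(1-\frac{|w|}{k}\Big)\widehat A(w)L_w
\]
converge strongly to $A$. The sum defining $\Sigma_k(A)$ converges in norm, since
the $L_w$ of a given length have orthogonal ranges.

Two elementary observations will be used often. By looking at shortest paths with
non-zero coefficients we see that
\begin{equation}\label{domain}
0\neq A\in\fL_G(y,z),\quad 0\neq B\in\fL_G(x,y)\quad\Longrightarrow\quad AB\neq0 .
\end{equation}
If $x$ does not lie on a cycle, then a path visits $x$ at most once. Hence for
$\zeta\in Q_x\H$ the vectors $R_w\zeta$ with $r(w)=x$ are pairwise orthogonal, and
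so
\begin{equation}\label{hilbert}
A\mapsto A\xi_x \ \text{ is an isometry of $\fL_GP_x$ onto $Q_x\H$.}
\end{equation}

Let the $R_w$ act coordinatewise on $\H^{(n)}$, for $1\leq n\leq\infty$. We call a
closed subspace $\M$ {\it right invariant} if it is invariant for every $R_w$,
including the $Q_x$. In this case let $\M_+$ be the closed span of the spaces
$R_e\M$ over all edges $e$. The {\it wandering subspace} is
$\W=\M\ominus\M_+$, and it is the direct sum of the spaces $Q_z\W$. We need the
Beurling theorem of \cite{MS} and \cite[Theorem 8.1]{KP} in the following form.

\begin{lem}\label{beurling}
Let $\M\subseteq\H^{(n)}$ be right invariant.
\begin{itemize}
\item[$(i)$] For a unit vector $\omega\in Q_z\W$, the formula
$L_\omega\xi_w=R_w\omega$ defines a partial isometry from $\H$ into $\M$ with
initial projection $P_z$. Its coordinates belong to $\fL_G$.
\item[$(ii)$] If $\omega$ runs over orthonormal bases of the spaces $Q_z\W$, then
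$\M=\bigoplus_\omega L_\omega\H$.
\item[$(iii)$] If $n=1$ and $A\in\fL_G$ has range in $\M$, then
$L_\omega^*A\in\fL_G$.
\end{itemize}
\end{lem}

\begin{proof}
The $R_e$ have orthogonal ranges, so $\M=\W\oplus\bigoplus_eR_e\M$. After $k$
iterations of this identity the remainder is supported on paths of length at least
$k$. Thus $\M=\bigoplus_wR_w\W$. Since $L_\omega$ intertwines the $R_w$, this gives
$(i)$ and $(ii)$. By $(ii)$ the restriction of $L_\omega^*$ to $\M$ also
intertwines the $R_w$, and $(iii)$ follows.
\end{proof}

Define a unital homomorphism $\Phi:\fL_G\to\ell^\infty(V(G))$ by
$\Phi(A)(x)=\widehat A(x)$. Recall that idempotents $E$ and $F$ in an algebra are
{\it equivalent} if $E=AB$ and $F=BA$ for some $A$ and $B$. Equivalent idempotents
of $\fL_G$ have the same image under $\Phi$, and the converse is also true.

\begin{lem}\label{idempotent}
Let $E\in\fL_G$ be an idempotent and let $X$ be the support of $\Phi(E)$. Then $E$
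is equivalent to $P_X$.
\end{lem}

\begin{proof}
Let $\M=E\H$. The space $\H_+$ is spanned by the paths of positive length, and
\[
E\H_+\subseteq\M_+\subseteq\M\cap\H_+\subseteq E\H_+ .
\]
Hence $Q_z\M_+$ is the kernel of the functional $h\mapsto h(z)$ on $Q_z\M$. As
$(Eh)(z)=\widehat E(z)h(z)$, this functional is non-zero exactly when $z\in X$. So
$Q_z\W$ is spanned by a unit vector $\omega_z$ for $z\in X$, and is zero otherwise.
By Lemma~\ref{beurling}, $V=\sum_{z\in X}L_{\omega_z}$ is a partial isometry in
$\fL_G$ with initial projection $P_X$ and range $\M$, and $B=V^*E$ belongs to
$\fL_G$. We have $VB=E$ and $BV=P_X$.
\end{proof}

\begin{cor}\label{normalize}
Let $\theta:\fL_G\to\fL_H$ be an isomorphism. Then $V(G)$ and $V(H)$ can be
identified so that, for each finite set $F$ of vertices, there is an invertible
$S\in\fL_H$ with $S^{-1}\theta(P_x)S=P_x$ for all $x\in F$.
\end{cor}

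\begin{proof}
By the lemma, an idempotent is zero when its set $X$ is empty, and it is a sum of
two non-zero orthogonal idempotents if and only if $|X|\geq2$. So the vertices
correspond to the equivalence classes of primitive idempotents, and we may identify
the vertex sets so that each $\theta(P_x)$ is equivalent to $P_x$. Applying the
lemma once more, $1-\theta(P_F)$ is equivalent to $1-P_F$.

We now have two finite partitions of $1$ into orthogonal idempotents, say
$\{E_i\}$ and $\{F_i\}$, with $E_i=A_iB_i$ and $F_i=B_iA_i$. We may take
$A_i=E_iA_iF_i$ and $B_i=F_iB_iE_i$. Then $S=\sum A_i$ has inverse $\sum B_i$, and
$S^{-1}E_iS=F_i$.
\end{proof}

We always make this identification of vertices. To {\it normalize} $\theta$ at $F$
is to replace it by $S^{-1}\theta(\cdot)S$. This does not affect whether $\theta$ is
bounded on a given subspace.

\section{Continuity and Edge Counts}\label{S:continuity}

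Fix an isomorphism $\theta:\fL_G\to\fL_H$. Let $\U$ be the set of pairs $(x,y)$ for
which $\theta$ is unbounded on $\fL_G(x,y)$. Once normalized at $\{x,y\}$, the map
$\theta$ takes $\fL_G(x,y)$ onto $\fL_H(x,y)$. So by the open mapping theorem
$\theta^{-1}$ gives the same set $\U$.

\begin{thm}\label{continuity}
The set $\U$ is finite. If $(x,y)\in\U$, then $x$ is early and $y$ is late in both
graphs. If $(x,y)\notin\U$, then $a_G(x,y)=a_H(x,y)$.
\end{thm}

The first two assertions come from gliding hump arguments of a standard kind
\cite{Si}. For the third we count edges by point derivations, as Katsoulis and
Kribs do with two-dimensional nest representations in \cite{KK}. That count needs
weak continuity, which is supplied by the next lemma. Its proof adapts the
wandering vector approach to the Smirnov class of Fock space, due to Jury and
Martin \cite{JM}.

\begin{lem}\label{normal}
Suppose $(x,y)\notin\U$. If $(A_n)$ is a bounded sequence in $\fL_G(x,y)$ and
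$\|A_n\xi_x\|\to0$, then $\theta(A_n)\to0$ in the weak operator topology.
\end{lem}

\begin{proof}
Normalize $\theta$ at $\{x,y\}$. The sequence $\theta(A_n)$ is bounded. Passing to
subsequences, we may suppose that $\theta(A_n)$ has a weak limit $B$ and that
$\|A_n\xi_x\|\leq4^{-n}$, and we must show that $B=0$. The subspace
\[
\M=\{(h_0,h_1,\dots)\in\H^{(\infty)}:\ h_0\in P_x\H,\ \ h_n=2^nA_nh_0
\text{ for }n\geq1\}
\]
is right invariant. Its vector with $h_0=\xi_x$ lies in $Q_x\M$ and not in $\M_+$.
So $Q_x\W$ contains a unit vector $\omega$. The coordinates $U_0,U_1,\dots$ of
$L_\omega$ are contractions with $U_n=2^nA_nU_0$. In particular $U_0$ is a non-zero
element of $\fL_G(x,x)$, and $\|A_nU_0\|\leq2^{-n}$. Since $\theta$ is bounded on
$\fL_G(x,y)$ we obtain $B\theta(U_0)=0$. Hence $B=0$ by \eqref{domain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{continuity}]
Suppose $\U$ contains infinitely many distinct pairs $(x_n,y_n)$. Choose
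$A_n\in\fL_G(x_n,y_n)$ with
\[
\|A_n\|\leq2^{-n}\quad\text{and}\quad
\|\theta(A_n)\|\geq n\,\|\theta(P_{x_n})\|\,\|\theta(P_{y_n})\| .
\]
Then $A=\sum A_n$ satisfies $P_{y_n}AP_{x_n}=A_n$, and so $\|\theta(A)\|\geq n$ for
every $n$. Thus $\U$ is finite.

Let $(x,y)\in\U$. Let $v$ be a path from $x'$ to $x$ and $u$ a path from $y$ to
$y'$, and normalize $\theta$ at these four vertices. By the closed graph theorem
there are $C_n\to0$ in $\fL_G(x,y)$ with $\theta(C_n)\to B\neq0$. Then
$L_uC_nL_v\to0$, while the images converge to $\theta(L_u)B\theta(L_v)$, which is
non-zero by \eqref{domain}. Hence $(x',y')\in\U$. So $x$ has finitely many
ancestors and $y$ has finitely many descendants. For the second assertion it
remains to show that neither vertex of a pair in $\U$ lies on a cycle.

Suppose $c$ is a cycle at $y$, and keep $B$ as above. Put $T=L_c-\lambda P_y$,
where $\lambda$ is the coefficient of $\theta(L_c)$ at $y$. Then $T\neq0$, and
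$\theta(T)^n$ is supported on paths of length at least $n$. By \eqref{domain} there
is a path $w_n$ at which $\theta(T)^nB$ has a non-zero coefficient. So the
coefficient of $\theta(T^nA)$ at $w_n$ is an unbounded functional of
$A\in\fL_G(x,y)$. Take $n_1<n_2<\cdots$ with $n_{k+1}>|w_{n_k}|$. Choose
$A_k\in\fL_G(x,y)$ successively, with $\|A_k\|\leq2^{-k}(1+\|T\|)^{-n_k}$, so that
the coefficient of $\theta(\sum_{j\leq k}T^{n_j}A_j)$ at $w_{n_k}$ has modulus at
least $k$. Let $A=\sum_jT^{n_j}A_j$. The sum over $j>k$ belongs to
$T^{n_{k+1}}\fL_G$, so its image has coefficient zero at $w_{n_k}$. Therefore
$\|\theta(A)\|\geq k$ for all $k$, a contradiction. A cycle at $x$ is excluded by
multiplying on the right instead. The same conclusions for $H$ follow from
$\theta^{-1}$.

Finally let $(x,y)\notin\U$ and normalize $\theta$ at $\{x,y\}$. By symmetry it is
enough to rule out $a_G(x,y)<a_H(x,y)$. In that case there is a non-trivial finite
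linear combination
\[
\delta(A)=\sum_fc_f\,\widehat{\theta(A)}(f),
\]
taken over edges $f$ from $x$ to $y$ in $H$, such that $\delta(L_e)=0$ for each edge
$e$ from $x$ to $y$ in $G$. Since $\delta(A)=\delta(P_yAP_x)$ and $\theta(P_x)=P_x$,
the functional $\delta$ vanishes on all the $L_e$ and $P_z$. Moreover
\[
\delta(AB)=\widehat{\theta(A)}(y)\,\delta(B)+\delta(A)\,\widehat{\theta(B)}(x),
\]
so it vanishes on every $L_w$. For $A\in\fL_G(x,y)$ we get $\delta(\Sigma_k(A))=0$
by boundedness. Lemma~\ref{normal}, applied to $A-\Sigma_k(A)$, then gives
$\delta(A)=0$. This is impossible, because $\theta$ maps $\fL_G(x,y)$ onto
$\fL_H(x,y)$.
\end{proof}

\section{Factorization and Thick Pairs}\label{S:factor}

In this section $x$ and $y$ are distinct vertices of $G$, neither of which lies on
a cycle. By \eqref{hilbert} we may identify $\fL_G(x,y)$ with the Hilbert space
$\H(x,y)=P_yQ_x\H$. Put $P=1-P_x-P_y$, and let $\D=\D_G(x,y)$ be the linear span of
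the products $AB$ with $A\in P_y\fL_GP$ and $B\in P\fL_GP_x$. No closure is taken.
As a subspace of $\H(x,y)$ it is spanned by the vectors
\[
A\eta,\qquad A\in P_y\fL_GP,\quad\eta\in PQ_x\H .
\]
Let $\cP$ be the set of paths from $x$ to $y$ of length at least two, so that
$\D\subseteq\ell^2(\cP)$. Let $W$ be the set of vertices, other than $x$ and $y$,
which lie on these paths.

\begin{thm}\label{factor}
\begin{itemize}
\item[$(i)$] If $(x,y)$ is not thick, there is an integer $m$ such that every
$\zeta\in\ell^2(\cP)$ has the form $\sum_{j=1}^mA_j\eta_j$, with contractions
$A_j\in P_y\fL_GP_W$ and vectors $\eta_j\in P_WQ_x\H$ of norm at most $\|\zeta\|$.
Thus $\D=\ell^2(\cP)$, and it has finite codimension $a_G(x,y)$.
\item[$(ii)$] If $(x,y)$ is thick, there is a bounded operator
$T:\ell^2\to\H(x,y)$ with $T^{-1}(\D)=\{0\}$. In particular $\D$ has infinite
codimension.
\end{itemize}
\end{thm}

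For $(i)$ we first find a formal factorization and then make it bounded. Both steps
use a fact of linear algebra. Consider a system of linear equations, each involving
finitely many unknowns. It has a solution if and only if every finite linear
relation among the left sides is satisfied by the right sides. Indeed, the right
sides then define a functional on the span of the left sides, and any linear
extension of it is a solution.

\begin{lem}\label{formal}
Suppose $(x,y)$ is not thick. There is an integer $m$ such that every function on
$\cP$ has the form $\sum_{j=1}^m\alpha_j*\beta_j$, where the $\alpha_j$ are
supported on $\Fin(\cP)$ and the $\beta_j$ on $\In(\cP)$.
\end{lem}

\begin{proof}
By hypothesis there is an integer $n$ such that
\begin{equation}\label{sparse}
|\F|\leq n\max\{|\In(\F)|,|\Fin(\F)|\}\qquad\text{for all finite }\F\subseteq\cP .
\end{equation}
Choose complex numbers $a_j(u)$ and $b_j(v)$, for $1\leq j\leq n$, $u\in\Fin(\cP)$
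and $v\in\In(\cP)$, which are algebraically independent over $\mathbb Q$. Consider
the functions $f_{j,v}=a_j*\xi_v$ and $g_{j,u}=\xi_u*b_j$ on $\cP$. We claim that
their restrictions span $\bbC^\F$ for every finite non-empty $\F\subseteq\cP$. By
induction on $|\F|$, it is enough to show that the span contains the indicator
function of one point of $\F$.

The two cases in \eqref{sparse} are symmetric, so assume $|\F|\leq n|\In(\F)|$. For
$v\in\In(\F)$ let $\F_v$ be the set of paths in $\F$ which begin with $v$. Let
$X_v\subseteq\bbC^{\F_v}$ be the span of the restrictions of the $f_{j,v'}$, where
$v'\in\In(\F)$ begins with $v$, possibly with $v'=v$. If some $X_v$ equals
$\bbC^{\F_v}$ we are done. Suppose then that every $X_v$ is a proper subspace.

Fix $j$ and $v$. Let $X'\subseteq X_v$ be spanned by the $f_{i,v}$ with $i<j$,
together with all the $f_{i,v'}$ in $X_v$ with $v'\neq v$. We show that
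$f_{j,v}\notin X'$. Let $l$ be least such that some non-zero function $\gamma$,
supported on the paths of $\F_v$ of length at most $l$, satisfies
$\sum_w\gamma(w)f(w)=0$ for all $f\in X'$. The coefficients of this linear system
lie in the field $k$ generated by those $a_i(u)$ with $i<j$ or $|u|<l-|v|$. So we
may take $\gamma$ with values in $k$. By minimality, $\gamma(u_0v)\neq0$ for some
path $u_0$ of length $l-|v|$. Now $a_j(u_0)$ is transcendental over the field
generated by $k$ and the other numbers $a_j(u)$. Hence
\[
\sum_w\gamma(w)f_{j,v}(w)=\sum_u\gamma(uv)a_j(u)\neq0 ,
\]
and $f_{j,v}\notin X'$.

It follows that the restrictions of the $f_{j,v}$, for $v\in\In(\F)$, are linearly
independent. For in a non-trivial relation we could take a shortest $v$ which
occurs, take the largest $j$ occurring with it, and restrict to $\F_v$ to get
$f_{j,v}\in X'$. On the other hand their span is the direct sum of the spaces $X_e$
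over the edges $e\in\In(\F)$, which is a proper subspace of $\bbC^\F$. So
$n|\In(\F)|<|\F|$. This contradiction proves the claim.

Now consider the equation
\[
\sum_{j=1}^n(a_j*\lambda_j+\mu_j*b_j)=\zeta
\]
in unknown functions $\lambda_j$ on $\In(\cP)$ and $\mu_j$ on $\Fin(\cP)$. It
consists of one linear equation for each $w\in\cP$, and each of these involves
finitely many unknowns. The claim says that their left sides are linearly
independent. So there is a solution for every $\zeta$, and we may take $m=2n$.
\end{proof}

The next lemma is a Hilbert space analogue of Bergman's inertia theorem for free
algebras, for which see \cite{Co}.

\begin{lem}\label{inertia}
Suppose $\zeta\in\ell^2(\cP)$ equals $\sum_{j=1}^m\alpha_j*\beta_j$, where the
$\alpha_j$ are supported on $\Fin(\cP)$. Then $\zeta=\sum_{j=1}^mA_j\eta_j$ with
partial isometries $A_j\in P_y\fL_GP_W$ and vectors $\eta_j\in P_WQ_x\H$ of norm at
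most $\|\zeta\|$.
\end{lem}

\begin{proof}
Let $\M$ be the set of all $h\in\H$ of the form $\sum_j\alpha_j*\gamma_j$, where the
$\gamma_j$ are arbitrary functions on paths. By the solvability criterion above,
$\M$ is defined by linear conditions which each involve finitely many coordinates.
So it is closed. It is also right invariant, it lies in $P_y\H$, and it contains
$\zeta$.

Let $h\in Q_z\M$. We may write $h=\sum_j\alpha_j*\gamma_j$ with each $\gamma_j$
supported on paths with source $z$. Suppose the $m$ numbers $\gamma_j(z)$ vanish.
Then $h=\sum_eR_eR_e^*h$. Moreover $R_e^*h=\sum_j\alpha_j*\gamma_{j,e}$, where
$\gamma_{j,e}(v)=\gamma_j(ve)$, so $R_e^*h\in\M$. Thus $h\in\M_+$. It follows that
any $m+1$ vectors of $Q_z\M$ are dependent modulo $\M_+$, and hence
$\dim Q_z\W\leq m$. If $z\notin W$, then the $\alpha_j$ vanish on paths with source
$z$, so the numbers $\gamma_j(z)$ can always be taken to be zero. In this case
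$Q_z\W=\{0\}$.

Choose an orthonormal basis $\omega_{z,1},\omega_{z,2},\dots$ of each $Q_z\W$, and
put $A_j=\sum_zL_{\omega_{z,j}}$ for $j\leq m$, omitting undefined terms. By
Lemma~\ref{beurling} these are partial isometries in $P_y\fL_GP_W$, and $\M$ is the
orthogonal sum of their ranges. Take $\eta_j=A_j^*\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{factor}]
A pair joined by infinitely many edges is thick, so $(i)$ follows from the two
lemmas.

For $(ii)$, let $K_m$ be the set of sums $\sum_{j=1}^mA_j\eta_j$, with $A_j$ and
$\eta_j$ in the unit balls of $P_y\fL_GP$ and $PQ_x\H$. The sets $K_m$ increase and
their union is $\D$. The value of such a sum at a path $w$ is
\begin{equation}\label{coeff}
\sum_{j=1}^m\ \sum_{w=uv,\ |u|,|v|\geq1}\widehat{A_j}(u)\eta_j(v).
\end{equation}
This is a finite sum, so it is jointly continuous for the weak topologies on the
unit balls. Hence $K_m$ is weakly compact.

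Suppose that $\H(x,y)=\D+\E$, where $\E$ has finite dimension $d$. By the Baire
category theorem, the sum of some $K_m$ and a closed ball of $\E$ has non-empty
interior. So does its restriction to any finite set $\F$ of paths from $x$ to $y$.
By \eqref{coeff} that restriction lies in the range of a polynomial map in
$m(|\In(\F)|+|\Fin(\F)|)+d$ variables. This number is therefore at least $|\F|$,
contrary to thickness. Thus $\D$ has infinite codimension.

For $k,m\geq1$, let $Z_{k,m}$ be the set of Hilbert--Schmidt operators
$T:\ell^2\to\H(x,y)$ such that $Th\in K_m$ for some $h$ with $\|h\|\leq m$ and
$h_k=1$. By weak compactness $Z_{k,m}$ is closed in the Hilbert--Schmidt norm. It
contains no operator of the form $h\mapsto\sum_{i\leq d}h_i\zeta_i$ with $d\geq k$
and $\zeta_1,\dots,\zeta_d$ independent modulo $\D$. Such operators are dense, since
$\D$ has infinite codimension. So by the Baire category theorem some $T$ lies in
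none of the sets $Z_{k,m}$. For this operator $T^{-1}(\D)=\{0\}$.
\end{proof}

\section{Absorption of Edges}\label{S:absorb}

We now construct the isomorphisms required for the converse half of
Theorem~\ref{main}.

\begin{thm}\label{absorb}
Let $(x,y)$ be an exceptional pair of $G$, and let $G^+$ be obtained from $G$ by
adding countably infinitely many edges from $x$ to $y$. Then $\fL_G$ and
$\fL_{G^+}$ are isomorphic.
\end{thm}

Let $X$ be the set of ancestors of $x$ and $Y$ the set of descendants of $y$. These
sets are finite and meet no cycle. They are disjoint, since there is a path of
positive length from $x$ to $y$. Let $Z$ be the set of remaining vertices. No edge
enters $X$ and no edge leaves $Y$, so
\[
\fB=\fL_GP_Y=P_Y\fL_GP_Y\quad\text{and}\quad\fC=P_X\fL_G=P_X\fL_GP_X
\]
are algebras. By \eqref{hilbert} they consist of all square summable functions on
the paths within $Y$ and within $X$. In particular they are the free semigroupoid
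algebras of these two subgraphs. We have $\fB=\bbC^Y\oplus J$ and
$\fC=\bbC^X\oplus J'$, where $J$ and $J'$ are the nilpotent ideals supported on
paths of positive length.

Put $\K=Q_y\H$ and $\K'=P_x\H$. Then $\fB$ acts on $\K$ by left convolution and
$\fC$ acts on $\K'$ by right convolution, in both cases by bounded operators.

\begin{lem}\label{projective}
Let $\E$ be a vector space with commuting unital actions of the algebras $\B(\K)$
and $\B(\K')$. Then $\E$ is projective as a $\fB$--$\fC$ bimodule.
\end{lem}

\begin{proof}
All spans and tensor products of modules in this proof are algebraic. Choose a
Hamel basis $\{b_i\}$ of $J$ modulo $J^2$ in which each $b_i$ lies in a corner
$P_{r_i}JP_{s_i}$. As $J$ is nilpotent, $\fB$ is spanned by the composable words in
the $b_i$, where the vertex projections count as the empty words.

We first show that for any finitely many basis elements $b_1,\dots,b_n$ the row
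\[
[\,b_1\ \cdots\ b_n\,]:\ \bigoplus_iP_{s_i}\K\longrightarrow\K
\]
is bounded below. We prove this on the whole Fock space of the subgraph on $Y$,
which contains $\K$. Let $\M$ be the closure of the range of the row on that space.
It is the right invariant subspace generated by the vectors $b_i\xi_{s_i}$. Hence
$\dim Q_z\W$ is at most the number of $i$ with $s_i=z$. Take an orthonormal basis of
$\W$ consisting of vectors $\omega_k\in Q_{z_k}\W$. Then $L_{\omega_k}\in J$, and
Lemma~\ref{beurling} gives $b_i=\sum_kL_{\omega_k}c_{ki}$ with
$c_{ki}\in P_{z_k}\fB P_{s_i}$. Therefore
\[
b_i\equiv\sum_{k:\,z_k=s_i}\widehat{c_{ki}}(s_i)\,L_{\omega_k}\pmod{J^2}.
\]
The $b_i$ are independent modulo $J^2$. So for each $z$ the scalar matrix
$[\widehat{c_{ki}}(z)]$, indexed by $z_k=s_i=z$, is injective. It has no more rows
than columns, so it is invertible. Since $J$ is nilpotent, the operator $[c_{ki}]$
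is invertible as well. The row is this operator followed by the isometry
$[L_{\omega_k}]$, so it is bounded below.

Consequently there are $d_i\in\B(\K)$ with $d_ib_k=\delta_{ik}P_{s_i}$. These
operators act on $\E$. So a finite relation $\sum b_i\epsilon_i=0$, with
$\epsilon_i\in P_{s_i}\E$, forces every $\epsilon_i$ to be zero. Let $\E_1$ be any
$\bbC^Y$-invariant complement of $J\E$. Then $\E=\E_1\oplus\bigoplus_ib_i\E$, and
each $b_i$ is injective on $P_{s_i}\E$. Iterating this finitely many times, we find
that multiplication
\[
\fB\otimes_{\bbC^Y}\E_1\longrightarrow\E
\]
is bijective.

Reversal of paths gives the corresponding statement for $\fC$ and any
$\B(\K')$-module. We apply it to $\E/J\E$. Let $\E_0$ be a complement of $J\E+\E J'$
which is invariant under $\bbC^Y$ and $\bbC^X$. Then
$\E_0\otimes_{\bbC^X}\fC\to\E/J\E$ is bijective, so we may take $\E_1=\E_0\fC$. This
gives $\E\cong\fB\otimes_{\bbC^Y}\E_0\otimes_{\bbC^X}\fC$, which is a direct sum of
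projective bimodules of the form $\fB P_{y'}\otimes P_{x'}\fC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{absorb}]
From now on tensor products are Hilbert space tensor products. A path of $G^+$ which
uses a new edge $e$ has the unique form $uev$, where $v$ is a path of $G$ ending at
$x$ and $u$ is a path of $G$ starting at $y$. So under the left action of the paths
of $G$, the space $\H_{G^+}$ is the direct sum of $\H$ and copies of $Q_y\H$. Hence
every element of $\fL_G$ acts boundedly on $\H_{G^+}$ by convolution. Conversely,
compression to $\H$ maps $\fL_{G^+}$ into $\fL_G$ and preserves the coefficients on
paths of $G$. With \eqref{hilbert} this gives
\[
\fL_{G^+}=\fL_G\oplus I,\qquad I=\K\otimes\ell^2\otimes\K' .
\]
Here $I=P_YIP_X$ is the ideal supported on the new paths, and $\fB$ and $\fC$ act on
its outer factors. As $\ell^2\cong\ell^2\oplus\ell^2$, we have $I\cong I\oplus I$ as
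bimodules.

Let $M=P_Y\fL_GP_X$, and let $N\subseteq M$ be the linear span of the products $AB$
with $A\in P_Y\fL_GP_Z$ and $B\in P_Z\fL_GP_X$. It suffices to find a $\fB$--$\fC$
bimodule isomorphism
\[
\phi:M\longrightarrow M\oplus I
\]
which is the identity on $N$. Indeed, both algebras are block lower triangular for
the partition $X,Z,Y$, and they agree except in the corner $M$. The map which is
$\phi$ on $M$ and the identity on the other blocks is then multiplicative.

By \eqref{hilbert}, $M$ consists of the square summable functions on the paths from
$X$ to $Y$. Those supported on paths through both $x$ and $y$ form the subspace
\[
M_0=\K\otimes\H(x,y)\otimes\K' .
\]
No edge within $Y$ ends at $y$, and no edge within $X$ starts at $x$. So the
coordinate projection $q:M\to M_0$ is a bimodule map. Let $N_0$ be the space of all
$\zeta\in M_0$ whose slices $(\kappa^*\otimes1\otimes\kappa'^*)\zeta$ lie in
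$\D=\D_G(x,y)$ for all $\kappa\in\K$ and $\kappa'\in\K'$.

We claim that $q(N)\subseteq N_0$. Let $A\in P_Y\fL_GP_Z$ and $B\in P_Z\fL_GP_X$.
The slice of $q(AB)$ by $\kappa$ and $\kappa'$ is $\alpha*\eta$, where for $r(w)=y$
and $s(w')=x$ we put
\[
\alpha(w)=\sum_u\overline{\kappa(u)}\,\widehat A(uw),\qquad
\eta(w')=\sum_v\overline{\kappa'(v)}\,\widehat B(w'v).
\]
Since $\widehat B$ is square summable, $\eta\in P_ZQ_x\H$. Let $L_\kappa$ be the
element of $\fL_GP_y$ which corresponds to $\kappa$ under \eqref{hilbert}. A path
$t$ ending in $Z$ does not meet $Y$, and so $L_\kappa^*A\xi_t=\alpha*\xi_t$. For
other paths $t$ both sides vanish. Thus convolution by $\alpha$ is bounded, and it
belongs to $P_y\fL_GP_Z$. Hence $\alpha*\eta\in\D$, as claimed.

Take $T$ from Theorem~\ref{factor}$(ii)$ and put $j=1\otimes T\otimes1:I\to M_0$. If
$j\iota\in N_0$, then $T$ maps every slice of $\iota$ into $\D$, so $\iota=0$. We
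therefore have an exact sequence of bimodules
\[
0\longrightarrow I\longrightarrow M_0/N_0\longrightarrow M_0/(N_0+jI)
\longrightarrow0 .
\]
Both $N_0$ and $jI$ are invariant under $S\otimes1\otimes S'$ for all $S\in\B(\K)$
and $S'\in\B(\K')$. So the last term is projective by Lemma~\ref{projective}, and the
sequence splits. Composing a splitting with $q$, we obtain a bimodule map
$\rho:M\to I$ such that $\rho(N)=0$ and $\rho j$ is the identity. Hence
\[
M=\ker\rho\oplus jI\ \cong\ \ker\rho\oplus jI\oplus I=M\oplus I,
\]
by an isomorphism which is the identity on $\ker\rho$, and therefore on $N$.
\end{proof}

\section{Classification and Examples}\label{S:class}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\theta:\fL_G\to\fL_H$ be an isomorphism, and suppose that
$a_G(x,y)\neq a_H(x,y)$. By Theorem~\ref{continuity} the pair $(x,y)$ belongs to the
finite set $\U$, and $x$ is early and $y$ is late in both graphs. Neither graph has
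a loop at $x$, so $x\neq y$. Normalize $\theta$ at $\{x,y\}$. It then maps
$\fL_G(x,y)$ onto $\fL_H(x,y)$ and $\D_G(x,y)$ onto $\D_H(x,y)$, so these two
subspaces have the same codimension. If it were finite, Theorem~\ref{factor} would
give $a_G(x,y)=a_H(x,y)$. So it is infinite, and by the same theorem $(x,y)$ is
thick in both graphs. This proves $(ii)$.

Conversely, assume $(ii)$. At each pair where the graphs differ, add infinitely many
edges to $G$, treating one pair at a time. The new edges join vertices which were
already joined by a path. So they create no new ancestors or descendants, and they
put no new vertex on a cycle. They also preserve thickness. Hence the remaining
pairs stay exceptional, and Theorem~\ref{absorb} applies at every step. The same
procedure applied to $H$ ends at an isomorphic graph, and $(i)$ follows.
\end{proof}

The exceptional pairs also govern continuity.

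\begin{cor}\label{automatic}
Let $G$ be a countable directed graph.
\begin{itemize}
\item[$(i)$] If there is a bounded isomorphism of $\fL_G$ onto $\fL_H$, then $G$ and
$H$ are isomorphic.
\item[$(ii)$] Every isomorphism of $\fL_G$ onto a free semigroupoid algebra is
bounded if and only if $G$ has no exceptional pair.
\end{itemize}
\end{cor}

\begin{proof}
Part $(i)$ is immediate from Theorem~\ref{continuity}.

For $(ii)$, first note a consequence of the closed graph theorem. If $\theta$ is
bounded on $\fL_G(x,y)$ for all $x\in F$ and $y\in F'$, where $F$ and $F'$ are any
sets of vertices, then it is bounded on $P_{F'}\fL_GP_F$. Indeed, if $A_n\to0$ in
this space and $\theta(A_n)\to\theta(A)$, then every corner $P_yAP_x$ is zero.

So if $\theta$ is unbounded, then $\U$ is non-empty. Choose $(x,y)\in\U$ for which
the number of ancestors of $x$ plus the number of descendants of $y$ is largest.
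Here $x\neq y$, since $\fL_G(x,x)$ is one-dimensional. With $W$ as in
Section~\ref{S:factor}, maximality shows that $\U$ contains no pair $(x,z)$ or
$(z,y)$ with $z\in W$. Thus $\theta$ is bounded on $P_y\fL_GP_W$ and on
$P_W\fL_GP_x$. If $(x,y)$ were not thick, Theorem~\ref{factor}$(i)$ would show that
$\theta$ is bounded on a closed subspace of finite codimension in $\fL_G(x,y)$, and
hence on all of it. Therefore $(x,y)$ is exceptional.

Conversely, let $(x,y)$ be exceptional. If $a_G(x,y)$ is finite, then the isomorphism
of Theorem~\ref{absorb}, which fixes the vertex projections, is unbounded by
Theorem~\ref{continuity}. Otherwise $G$ is isomorphic to $G^+$. The proof of
Lemma~\ref{projective} shows that the ideal $I$ is freely generated by a space
$\E_0$ with $P_y\E_0P_x=P_yIP_x=\ell^2$. So an unbounded linear bijection of $\ell^2$
extends to a bimodule automorphism of $I$. Together with the identity on $\fL_G$,
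this is an unbounded automorphism of $\fL_{G^+}=\fL_G\oplus I$.
\end{proof}

The next corollary contains the algebraic classification of \cite{KK} for these
algebras. It covers all finite graphs and all graphs without multiple edges.

\begin{cor}\label{rigid}
Suppose that $G$ satisfies one of the following conditions.
\begin{itemize}
\item[$(i)$] Every vertex emits an edge, or every vertex receives an edge.
\item[$(ii)$] $\sup_za_G(z,y)<\infty$ for every vertex $y$.
\item[$(iii)$] $\sup_za_G(x,z)<\infty$ for every vertex $x$.
\end{itemize}
If $H$ is any countable graph and $\theta:\fL_G\to\fL_H$ is an isomorphism, then
$\theta$ is bounded and $H$ is isomorphic to $G$.
\end{cor}

\begin{proof}
We check that there is no exceptional pair. A late vertex has a descendant which
emits no edge, and an early vertex has an ancestor which receives none. This deals
with $(i)$. Under $(ii)$, let $d=\sup_za_G(z,y)$. Removing the last edge is at most
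$d$-to-one on the paths of positive length from $x$ to $y$. So for $x\neq y$ we have
$|\F|\leq d(1+|\In(\F)|)$, and $(x,y)$ is not thick. Case $(iii)$ is symmetric.
\end{proof}

Say that an edge $e$ has {\it infinite multiplicity} if $a_G(s(e),r(e))=\infty$.

\begin{rem}\label{finitevertex}
When $V(G)$ is finite and $x\neq y$, the pair $(x,y)$ is thick if and only if there
is a path from $x$ to $y$ whose first and last edges have infinite multiplicity.

Suppose there is such a path, of length $l$. The case $l=1$ is clear. If $l\geq2$,
replace its first and last edges independently by $k$ parallel edges. This gives
$k^2$ paths with at most $kl$ initial parts and $kl$ final parts, so the pair is
thick. If there is no such path, let $d<\infty$ be the number of edges of finite
multiplicity. Every path from $x$ to $y$ begins or ends with one of them, and so
$|\F|\leq d(1+|\In(\F)|+|\Fin(\F)|)$.
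\end{rem}

\begin{eg}\label{three}
For $0\leq k\leq\infty$, let $G_k$ have vertices $x,z,y$, infinitely many edges from
$x$ to $z$, infinitely many from $z$ to $y$, and $k$ edges from $x$ to $y$. No two of
these graphs are isomorphic. The algebra $\fL_{G_k}$ consists of the matrices
\[
\begin{bmatrix}
\bbC&0&0\\
\ell^2&\bbC&0\\
(\ell^2\otimes\ell^2)\oplus\ell^2_k&\ell^2&\bbC
\end{bmatrix},
\]
where the product of the two subdiagonal entries is their tensor product. Here $\D$
is the algebraic tensor product. For every $k$, the quotient of the corner by $\D$
has Hamel dimension $2^{\aleph_0}$. So the algebras $\fL_{G_k}$ are all isomorphic,
while by Corollary~\ref{automatic} no two are isomorphic as Banach algebras.

Polynomials are norm dense in these algebras, so they are also the tensor algebras
of their graphs. Katsoulis and Kribs \cite{KK} showed that a graph with no sinks, or
with no sources, is an algebraic invariant of its tensor algebra. The example shows
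that this hypothesis cannot be omitted.
\end{eg}

\begin{eg}
Infinite multiplicities are not needed. Let $G$ have vertices $x$, $y$ and $z_n$ for
$n\geq1$, with $n$ edges from $x$ to $z_n$ and $n$ edges from $z_n$ to $y$. The $n^2$
paths through $z_n$ have $n$ initial parts and $n$ final parts. So $(x,y)$ is
exceptional, and adding an edge from $x$ to $y$ does not change the algebra. If a
loop is first attached at $x$ or at $y$, then $(x,y)$ ceases to be exceptional and
the added edge is detected.
\end{eg}

\begin{eg}
The finiteness requirement in Theorem~\ref{main} is a real restriction. Let $G$ and
$H$ be disjoint unions of infinitely many copies of $G_0$ and of $G_1$,
respectively. Then $\fL_G$ and $\fL_H$ are $\ell^\infty$-direct sums whose summands
are isomorphic, by Example~\ref{three}. But under any identification of the vertex
sets the graphs differ at infinitely many pairs. So $\fL_G$ and $\fL_H$ are not
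isomorphic.
\end{eg}

\end{document}
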